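\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\K{\mathbb K}
\def\OO{\mathcal O}\def\A{\mathcal A}\def\cV{\mathcal V}\def\cI{\mathcal I}
\def\fa{\mathfrak a}\def\Mbar{\overline{\mathcal M}}\def\Pbar{\overline{\mathcal P}}
\def\X{\mathsf X}\def\Y{\mathsf Y}\def\Zs{\mathsf Z}\def\Qs{\mathsf Q}
\def\T{\mathsf T}\def\Ss{\mathsf S}\def\ts{\mathsf t}
\def\DR{\mathrm{dR}}\def\eps{\varepsilon}
\def\lla{\langle\langle}\def\rra{\rangle\rangle}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
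\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A Finite KZB Connection]{A Finite KZB Connection and Algebraic de Rham Theory for Non-Unipotent Completions of Fundamental Groups of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The unipotent fundamental groups of once punctured elliptic curves form a flat bundle over $\mathcal M_{1,2}$. Its connection, the universal elliptic KZB connection, was found in analytic form by Calaque--Enriquez--Etingof \cite{cee} and Levin--Racinet \cite{lr}. Luo \cite{luo} gave its canonical extension an explicit $\Q$-de Rham structure $\Pbar_\DR$, with regular singularities along the boundary of $\Mbar_{1,2}$. That formula is an infinite series in two non-commuting variables $\Ss,\T$, and it describes unipotent connections. We show that the series is the completion of a finite formula which applies to all regular connections. We then construct such formulas in every genus and for non-unipotent coefficients.

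Let $R$ be the coordinate ring of $y^2=4x^3-ux-v$, and let $\partial$ be the vertical vector field dual to $dx/y$. Let $\A$ be the associative $\Q[u,v]$-algebra with generators $\X,\Y,\Zs,\Qs$ and relations
\begin{equation}\label{rel}
\begin{gathered}
[\X,\Y]=0,\qquad \Y^2=4\X^3-u\X-v,\qquad [\Zs,\X]=\tfrac12(\Y\Qs+\Qs\Y)-\Y,\\
[\Zs,\Y]=2(\X^2\Qs+\X\Qs\X+\Qs\X^2)-\tfrac u2\Qs-6\X^2+\tfrac u2 .
\end{gathered}
\end{equation}
Put $\delta u=6v$, $\delta v=u^2/3$, $\delta x=2x^2-u/3$, $\delta y=3xy$, and
\begin{equation}\label{del}
\begin{aligned}
\delta\X&=2\X^2-\tfrac u3-\tfrac12(\Y\Zs+\Zs\Y)+[\Qs,\X^2],\\
\delta\Y&=3\X\Y-2(\X^2\Zs+\X\Zs\X+\Zs\X^2)+\tfrac u2\Zs+[\X\Qs+\Qs\X,\Y],\\
\delta\Zs&=(1+\ad_\Qs)(\tfrac12\Qs\Y-\Zs\X),\qquad\qquad \delta\Qs=0 .
\end{aligned}
\end{equation}
On the right ideal $\cV\subset R\otimes\A$ generated by $x-\X$ and $y-\Y$, set
\begin{equation}\label{nab}
\nabla_1=\partial-\Qs k-\Zs,\qquad \nabla_2=\delta-\Qs(x+\X)-\Zs k,\qquad\text{where } k=\frac{y+\Y}{2(x-\X)} .
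\end{equation}

\begin{thmA} Over $(u,v)\ne(0,0)$ the following hold.
\begin{enumerate}
\item The formulas \eqref{del} define a derivation. The operators \eqref{nab} define a flat connection over $\Mbar_{1,2/\Q}$, with logarithmic singularities along the identity section and the nodal cubic.
\item The completion of $\A$ at a $2$-torsion point is a power series algebra in $\Ss,\T$. The endomorphism bundle of the completion of $\cV$ is, with its connection, the completed enveloping algebra of $\Pbar_\DR$, pulled back to an \'etale cover.
\item Every connection with regular singularities on a once punctured elliptic curve over a field $\K\subset\C$ is a subconnection of $\nabla_1$, evaluated on matrices over $\K$ that satisfy \eqref{rel}.
\end{enumerate}
\end{thmA}

Parts (1) and (2) contain the main theorem of \cite{luo}. For the general statement, let $C\to B$ be a generically smooth family of nodal curves of any genus over a smooth $\K$-variety, with a base section $p_0$ and a set $D'$ of punctures, possibly empty. Let $V$ be a flat logarithmic connection on $C$, defined over $\K$, with nilpotent residues (see Section \ref{comp}). We do not assume that $V$ is unipotent or semisimple, or that the underlying bundle is semistable. For a smooth fiber put $\pi_b=\pi_1(C_b-D',p_0)$, and let $\cI_b\subset\C\pi_b$ be the kernel of the monodromy of $V$. Trivial $V$ gives the augmentation ideal and the unipotent completion.

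\begin{thmB}
\'Etale locally on $B$, also around the singular fibers, there is an explicit finitely presented $\OO_B$-algebra $\A$ with a flat connection $\delta$ and a horizontal ideal $\fa$ such that, for all $j$, $(\A/\fa^j,\delta)$ is a $\K$-de Rham structure on the local system of algebras $\C\pi_b/\cI_b^j$. The connection is polynomial in the generators. It is logarithmic along the boundary of $B$ when that boundary has normal crossings.
\end{thmB}

\begin{corollary*}
If the monodromy of $V$ on $\pi_b$ has reductive Zariski closure, these algebras give a $\K$-de Rham structure, with regular singularities, on the bundle of relative completions of the $\pi_b$.
\end{corollary*}

\bigskip

The model is genus zero. There the KZ connection has coefficients in a free algebra that need not be completed, and Schlesinger's equations are polynomial. In genus one a free algebra cannot serve. Its one dimensional modules form an affine space, and an algebraic family of line bundles on an elliptic curve parametrized by an affine space is constant. This is why the equation of the curve appears in \eqref{rel}.

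Fonseca--Matthes \cite{fm} extended Luo's theorem to arbitrary level, using the universal vector extension. In higher genus there are analytic connections due to Enriquez \cite{enr} and, locally in the moduli directions, to D'Hoker--Enriquez--Schlotterer--Zerbini \cite{desz}. All of these are infinite series that are pronilpotent along the fibers. General constructions of de Rham fundamental groups in families are given in \cite{simpson,lazda,cdps}. For the relative completion of a fixed group, see Hain \cite{hain} and the inductive construction for $\mathrm{SL}_2(\mathbb Z)$ in \cite{luo2}. Our contribution is that one finite formula gives all the quotients $\C\pi_b/\cI_b^j$ at once.

The closest antecedent of the method is Krichever's description \cite{kri} of isomonodromy on smooth curves by Tyurin parameters, for generic stable bundles; see also \cite{takasaki,bnr}. Equations \eqref{data} and \eqref{lax} below are operator forms of his constraints and his Lax equation. The first relation in \eqref{data} is the deformed preprojective relation of Crawley-Boevey \cite{cb}, studied for curves by Berest--Chalykh \cite{bc}. Deforming a connection by a vector field at the punctures is standard \cite{bzf}, and the vector field $\delta$ on $R$ goes back to Frobenius and Stickelberger \cite{bl}. Cutting out a category of bundles by inverting a natural map is in the spirit of \cite{ak}; formal noncommutative thickenings are treated in \cite{dp}. To reach unstable bundles we use Taylor coefficients in a flat frame (Proposition \ref{chart}).

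We point out three limits. Theorem B keeps the hypothesis of nilpotent residues from \cite{luo}; for arbitrary residues we prove the embedding statement of Proposition \ref{sub}. The coproduct is constructed only after completion. Outside the case of Theorem A, we do not identify our logarithmic extension with Deligne's canonical one.

\part{Background}

\section{Families of Nodal Curves}\label{fam}

Fix a field $\K\subset\C$ and a smooth connected affine $\K$-scheme $B=\Spec\OO$. Tensor products and linear maps are over $\OO$. Let $C\to B$ be a flat projective family of geometrically connected nodal curves of arithmetic genus $g$, smooth exactly over a dense open set $B^\circ$, with dualizing sheaf $\omega$. Let $D$ be a union of disjoint sections $p_0,\dots,p_n$ in the smooth locus that meets every component of every fiber. Then $C-D=\Spec R$. We fix
\begin{itemize}
\item a formal coordinate $z$ along each $p_i$;
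\item a generator $\eta$ of $\omega$ on $C-D$, and we put $\partial f=df/\eta$;
\item a basis $h_1\eta,\dots,h_{g+n}\eta$ of $H^0(\omega(D))$ whose first $g$ members are a basis of $H^0(\omega)$.
\end{itemize}
These data exist \'etale locally on $B$ after enlarging $D$. For $\eta$, take a section of $\omega(lD)$, $l\gg0$, whose zeros on the given fiber are simple and avoid $D$ and the nodes, and add its zeros to $D$.

The nodes have codimension at least two and $R$ is Cohen--Macaulay. Hence every $\OO$-linear derivation of $R$ lies in $R\partial$. Let $\mathfrak L$ be the Lie algebra of $\K$-derivations of $R$ that preserve $\OO$. Along $D$ we write $L\in\mathfrak L$ as
$$L=\ell+\mu\,\partial_z ,$$
where $\ell=L|_\OO$ acts on Laurent coefficients and $\mu$ is a Laurent series at each $p_i$.

Over $B^\circ$ every vector field $\ell$ lifts to $\mathfrak L$. If $B-B^\circ$ is a normal crossing divisor, so does every $\ell$ tangent to it. Indeed, at a node $x_1x_2=q$ the function $\ell(q)/q$ is regular, so $\ell+(\ell(q)/q)x_1\partial_{x_1}$ is a local lift, and $C-D$ is affine. Thus a connection on $B$ that has no poles along liftable vector fields is logarithmic.

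We will use Deligne's theorem \cite[II.5]{deligne} in the following form. On a smooth projective complex curve with punctures, monodromy is an exact equivalence from logarithmic connections with nilpotent residues to local systems with unipotent local monodromy. The underlying bundles have degree zero.

\section{Residues and the Cauchy Kernel}

For an $\OO$-module $W$, we write $W((z))$ and $W[[z]]$ for the products over all the $p_i$, and $\Res$ for the sum of the residues. Serre duality gives:
\begin{itemize}
\item[(R1)] $R\otimes W$ embeds in $W((z))$, as the set of $G$ with $\Res(fG\eta)=0$ for all $f\in R$. If such a $G\eta$ has at most simple poles, then $G\in\bigoplus h_j\otimes W$.
\item[(R2)] $G\in R\otimes W+W[[z]]$ if and only if $\Res(h_jG\eta)=0$ for $j\le g$. The two summands intersect in $W$.
\end{itemize}
These hold for arbitrary $W$. The reason is that the cohomology of $\OO_C$, $\omega$, $\OO_C(-D)$, $\omega(D)$, and of their twists by large positive or negative multiples of $D$, is projective and commutes with base change.

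The injection $R\to\OO((z))/z\OO[[z]]$ has projective cokernel $H^1(\OO_C(-D))$, so it splits. Hence there is a \emph{Cauchy kernel} $k=k(z,a)\in R((z))$ such that $k\eta$ has at most simple poles and
\begin{equation}\label{cauchy}
\Res\big(f(z)k\,\eta\big)=-f(a)\qquad(f\in R).
\end{equation}
Here $f(z)$ is the expansion of $f$, and $f(a)$ is $f$ regarded as a coefficient. We fix $k$. By (R1),
$$\{f\}:=(f(z)-f(a))\,k=\textstyle\sum f'(z)f''(a)$$
lies in $R\otimes R$. For an $R$-module $N$ and $G\in\End N$, put $\xi_G(f)=\sum f'Gf''$. Since $\{f_1f_2\}=f_1(z)\{f_2\}+\{f_1\}f_2(a)$, the map $\xi_G:R\to\End N$ is a derivation.

Let $\cV\subset R\otimes W$ be an $R$-submodule. Throughout, $\ev:R\otimes W\to N$ denotes the quotient by $\cV$, and $J$ is its restriction to $W$. The coefficients of $k$ act on $N$.

\begin{lemma}\label{ker}
A series $G\in\Hom(W,W')((z))$ satisfies $G\cV\subset R\otimes W'$ if and only if
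$$G=IkJ+G_0\quad\text{with } I\in\Hom(N,W'),\ G_0\in R\otimes\Hom(W,W').$$
In that case $I\ev(s)=-\Res(Gs\,\eta)$ for all $s\in R\otimes W$.
\end{lemma}

\begin{proof}
By \eqref{cauchy}, $\Res(kJs\,\eta)=-\ev(s)$, which gives the last formula. If $s=\sum f_i\otimes w_i\in\cV$, then $kJs=\sum\{f_i\}Jw_i$ lies in $R\otimes N$. This proves sufficiency. Conversely, if $G\cV\subset R\otimes W'$, then $s\mapsto-\Res(Gs\,\eta)$ kills $\cV$ and so defines $I$. Now apply (R1) to $G-IkJ$.
\end{proof}

\part{Connections Along the Fibers}

In this part we describe connections relative to $B$ as modules over finitely presented algebras, and we determine which connections occur.

\section{The Algebra $\A_\Phi$}

A \emph{system} consists of an $\OO$-module $W$, an $R$-submodule $\cV\subset R\otimes W$, and a series $\alpha\in z^{-1}\End(W)[[z]]$, such that $\nabla=d-\alpha\,dz$ maps $\cV$ to $\cV\eta$. Morphisms are the linear maps of the modules $W$ that respect $\cV$ and $\alpha$. We write $\alpha\,dz=A\eta$ and $\nabla_z=\partial_z-\alpha$.

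\begin{lemma}\label{lin}
Fix $W$ and $\cV$. The formula $A=IkJ+\sum h_jP_j$ is a bijection between systems $(W,\cV,\alpha)$ and collections $I\in\Hom(N,W)$, $P_j\in\End W$, $Z\in\End N$ that satisfy
\begin{equation}\label{data}
[Z,f]=\xi_{JI}(f)-\partial f\quad(f\in R),\qquad ZJ=\textstyle\sum_jh_jJP_j .
\end{equation}
\end{lemma}

\begin{proof}
For a system, $A\cV\subset R\otimes W$. By Lemma \ref{ker} and (R1), $A$ has a unique expression of the stated form. For any $A$ of that form, consider the derivation $\beta=\xi_{JI}-\partial$ and put
$$\chi(f\otimes w)=\beta(f)Jw+f\textstyle\sum h_jJP_jw .$$
Then $\chi(fs)=f\chi(s)+\beta(f)\ev(s)$. For $s\in\cV$, the formula for $kJs$ in the previous proof gives $\ev((A-\partial)s)=\chi(s)$. So $\partial-A$ preserves $\cV$ exactly when $\chi=Z\circ\ev$ for some $Z$, which is then unique. This last equation is equivalent to \eqref{data}.
\end{proof}

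A \emph{type} $\Phi$ consists of a set $D''\subset D$ of auxiliary sections, an integer $m$, and polar parts $\phi_{g+1},\dots,\phi_d\in z^{-1}\Q[z^{-1}]dz$, each placed at a section $q_j\in D''$. The \emph{empty type} has $D''=\emptyset$ and $d=g$. A system is \emph{of type $\Phi$} if it satisfies the following three conditions.
\begin{itemize}
\item[(T1)] The series $\alpha+m/z$ is regular along $D''$.
\end{itemize}
At each section of $D''$, let $\Gamma$ be the solution of $\partial_z\Gamma=(\alpha+m/z)\Gamma$ with $\Gamma(0)=1$.
\begin{itemize}
\item[(T2)] $\Res(\Gamma\phi_j)=0$ for $j>g$.
\end{itemize}
Fix differentials of the second kind with polar parts $z^{-i}dz$, $i\ge2$. Combining them gives $t_j\in R\otimes\End W$ such that $t_j\eta-\Gamma\phi_j$ is regular along $D$. Each $t_j$ is a polynomial in finitely many coefficients of $\alpha$. For $j\le g$ put $t_j=h_j$.
\begin{itemize}
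\item[(T3)] The map $\Theta=(\ev\circ t_j)_j:W^d\to N$ is bijective.
\end{itemize}

Let $\A=\A_\Phi$ be the $\OO$-algebra generated by elements $P_j$ and by the entries of a column $J$, a row $I$, a $d\times d$ matrix $Z$, and one $d\times d$ matrix for each member of a finite generating set of $R$. The relations are the defining relations of $R$ (commutativity included), the relations \eqref{data} for these generators, (T1), (T2), and $\Theta=1$. There are finitely many of them. If we identify $N$ with $W^d$ by $\Theta$, Lemma \ref{lin} gives:

\begin{proposition}\label{mod}
The category of $\A_\Phi$-modules is the category of systems of type $\Phi$, with the same underlying $\OO$-module $W$. \qed
\end{proposition}

The module $W=\A$ gives the \emph{universal system}. Put $c(f)=fJ\in\A^d$ and
$$s_f=f\otimes1-\textstyle\sum_jt_jc_j(f)\in R\otimes\A .$$
For any module $W$, its submodule $\cV_W\subset R\otimes W$ is spanned by the elements $s_fw$.

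The algebra $\A$ is generated by the $c_j(f)$ and the coefficients of $\alpha$. Indeed, we recover in turn $J=c(1)$, the $j$-th column $\ev(ft_j)$ of the matrix of $f$, the entry $I_j=-\Res(At_j\eta)$, the $P_j$ from $A-IkJ$, and the $j$-th column $\chi(t_j)$ of $Z$.

\section{Admissible Connections}

Let $V$ be a vector bundle on $C$ with a relative connection $V\to V\otimes\omega(D)$ whose residue along $D''$ is the scalar $m$. Put $F=V^\vee$. At $q\in D''$, the flat sections multiplied by $z^m$ form a frame $\Gamma$ of $V$. So a section $\tau$ of $F$ has a Taylor series $\tau\Gamma\in F_q[[z]]$, and we put $\phi_j(\tau)=\Res(\tau\Gamma\phi_j)$. We call $V$ \emph{admissible} if on each fiber $H^1(F)=0$ and, for every $p\in D$, the map
\begin{equation}\label{adm}
H^0(F)\longrightarrow F_p\oplus\textstyle\bigoplus_{j>g}F_{q_j},\qquad\tau\mapsto\big(\tau(p),(\phi_j(\tau))_j\big)
\end{equation}
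is bijective. This is an open condition on $B$.

\begin{proposition}\label{equiv}
An admissible connection $V$ determines functorially an $\A_\Phi$-module structure on $W=V|_{p_0}$, with $\cV_W=H^0(C-D,V)$. On a smooth curve over a field, this is an exact equivalence between admissible connections and finite dimensional modules.
\end{proposition}

\begin{proof}
The common kernel of the $\phi_j$ is $W^*$. Evaluating its sections gives a map $\jmath:V\to\OO_C\otimes W$ that is invertible near $D$ and is the identity at $p_0$. It is injective on each fiber, so its cokernel $N$ is finite and projective over $\OO$. We obtain a system satisfying (T1) and (T2). Conversely, on a smooth curve a finite dimensional module gives $V=\ker(\OO_C\otimes W\to N)$ together with such a $\jmath$, and this construction is exact.

It remains to show, over a field and given $\jmath$, (T1) and (T2), that admissibility is equivalent to (T3). By duality, $H^1(F)=0$ means $H^0(V\otimes\omega)=0$. This says that the first $g$ components of $\Theta$ embed $W^g$ in $N$. Assume this, and call the image $N_0$. Sections of $F$ are the series $\tau\in W^*[[z]]$ with $\tau\cV\subset R$. Write $\tau=I'kJ+G_0$ by Lemma \ref{ker}. By (R2), the map $\tau\mapsto I'$ gives an exact sequence
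$$0\to W^*\to H^0(F)\to(N/N_0)^*\to0 .$$
Moreover $\phi_j(\tau)=\Res(\tau t_j\eta)=-I'\Theta_j$. So \eqref{adm} is bijective exactly when the remaining components of $\Theta$ give an isomorphism onto $N/N_0$.
\end{proof}

\begin{lemma}\label{ext}
On a smooth curve over a field, let $0\to V'\to V\to V''\to0$ be an exact sequence of connections as above, all of the same slope. Then $V$ is admissible if and only if $V'$ and $V''$ are.
\end{lemma}

\begin{proof}
Sufficiency follows from the five lemma. Suppose $V$ is admissible, and dualize to $0\to F''\to F\to F'\to0$. Then $H^1(F')=0$, and \eqref{adm} is surjective for $F'$. By Riemann--Roch it is bijective. It follows that $H^0(F)\to H^0(F')$ is surjective. Hence $H^1(F'')=0$, and the five lemma applies to $F''$.
\end{proof}

\section{Which Connections Occur}

\begin{proposition}\label{chart}
Let $C$ be a connected nodal curve over $\C$, and suppose that $D''$ meets every component. Let $V$ be a connection with no poles on $D''$ whose residues on the normalization are nilpotent. For $m\gg0$ there are polar parts $\phi_j$ for which $V(-mD'')$ is admissible.
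\end{proposition}

\begin{proof}
Let $Y$ be a component of the normalization, and let $E\subset Y$ be the preimage of $D$ and the nodes. Fix $p=p_Y\in D''\cap Y$. Let $\Lambda\subset\End V_p^\vee$ be the algebra spanned by the monodromy of $V^\vee|_Y$. By Deligne's theorem, each finite dimensional $\Lambda$-module $U$ gives a connection of degree zero on $Y$. Let $F_U$ be its twist by $mD''$. For large $m$ we have $H^1(F_U(-E))=0$ for the finitely many simple $U$, and hence for all $U$. The functors
$$T(U)=H^0(F_U),\qquad T_0(U)=H^0(F_U(-E)),\qquad T_q(U)=(F_U)_q\quad(q\in E)$$
are then exact, so they are represented by projective modules. A projective module is determined by the dimensions of its spaces of maps to the simple modules. By Riemann--Roch, each of these functors multiplies dimensions by a fixed integer, so the projective modules are free. Therefore $T_q\cong T_p$ and $T_0\cong T_p^{\oplus c}$ for some $c$. Also, the sequence $0\to T_0\to T\to\bigoplus_qT_q\to0$ splits, by Yoneda's lemma.

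We claim that every natural transformation $T\to T_p$ is a linear combination of Taylor coefficients at $p$. Let $\Pi$ represent $T$, so that these transformations form the vector space $\Pi$. The Taylor coefficients correspond to the coefficients of the universal section $\tau\in T(\Pi)$. Let $\Pi'$ be their span. In the flat frame, $\tau$ takes values in $\Pi'$, and so do its analytic continuations. Continuation along a loop acts by monodromy, so $\Pi'$ is a submodule. The image of $\tau$ in $T(\Pi/\Pi')=\Hom_\Lambda(\Pi,\Pi/\Pi')$ is the projection. It has zero Taylor series, so it vanishes. Thus $\Pi'=\Pi$, as claimed.

Now put $F=V^\vee(mD'')$, and let $\Sigma\subset C$ consist of $D$ and the nodes. The splittings give $H^1(C,F)=0$ and
$$H^0(C,F)\cong\bigoplus_YF_{p_Y}^{\oplus c_Y}\oplus\bigoplus_{q\in\Sigma}F_q .$$
Join each $p_Y$ to the other points of $\Sigma$ on the image of $Y$. The resulting graph is connected; choose a spanning tree. For the $\phi_j$ take the coordinates of the first summand and, for each edge $(p_Y,q)$ of the tree, the difference $\tau(q)-\tau(p_Y)$ formed using $T_q\cong T_{p_Y}$. By the claim these maps are given by complex polar parts. Together with the value at any one vertex they form a bijection. Bijectivity is Zariski open in the coefficients of the $\phi_j$, so the coefficients can be taken rational.
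\end{proof}

With no condition on the residues, the empty type is enough up to subobjects.

\begin{proposition}\label{sub}
Let $C$ be smooth of genus $g\ge1$ over $\K$, and let $\Phi$ be empty. Every connection on $C-D$ with regular singularities embeds in $\cV_W$ for some finite dimensional $\A_\Phi$-module $W$.
\end{proposition}

\begin{proof}
By restriction of scalars we may pass to finite extensions of $\K$. Choose a logarithmic extension $V$ with $H^1(V^\vee(-D))=0$. There is then a map $V\to\OO_C\otimes W$ that is invertible along $D$. This gives a system, with data $(I,P_j,Z)$, for which $\Theta=(h_jJ)_{j\le g}$ is injective.

Suppose $\nu\in N$ is not in the image of $\Theta$. Choose a regular form $h\eta$ with simple zeros, none of them in $D$ or in the support of $N$. Choose $g-1$ of its zeros $r_i$ such that every regular form vanishing at them is a multiple of $h\eta$. Adjoin a vector $w$ to $W$, and adjoin to $N$ one dimensional modules $\K e_i$ supported at the $r_i$. Put
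$$Jw=h^{-1}\nu+\textstyle\sum e_i,\qquad Ie_i=w .$$
The new $\Theta$ is injective, and the dimension of its cokernel has dropped by one.

Next we extend $Z$ so that $[Z,f]=\beta(f)$ still holds. The blocks of $\beta$ from $N$ to $\K e_i$ are zero. The other off-diagonal blocks are inner derivations, since $\Ext^1_R$ vanishes between modules with disjoint supports. The diagonal block at $r_i$ is $\{f\}(r_i,r_i)-\partial f(r_i)$. It is zero because, by \eqref{cauchy} and (R1), $k(z,r_i)\eta$ is a rational form with a simple pole of residue $1$ at $r_i$.

Repeat this until $\Theta$ is bijective. Extend the $P_j$ with $j>g$ by zero, and solve the second equation of \eqref{data} for the others. By uniqueness the solutions extend the original $P_j$. The resulting module contains the original system.
\end{proof}

\part{The Universal Connection---Finite Formula}

We now let the curve vary. We construct the connection on $\A_\Phi$, identify its completions, and then specialize to the Weierstrass family.

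\section{Finite Connection Formula in Any Genus}\label{conn}

Let $(\A,\cV,\alpha)$ be the universal system of type $\Phi$, and let $L=\ell+\mu\partial_z\in\mathfrak L$. Define the row
\begin{equation}\label{IL}
I_L=-\big(\Res(\mu\alpha t_j\eta)\big)_{1\le j\le d}.
\end{equation}
Since $\Theta=1$, we have $\Res((\mu\alpha-I_LkJ)t_j\eta)=0$ for all $j$. By (R2) there is a unique $M_L\in\A[[z]]$ with
\begin{equation}\label{ML}
M_L(p_0)=0,\qquad M_L+\mu\alpha-I_LkJ\in R\otimes\A .
\end{equation}
Then $\Res(M_Lt_j\eta)=0$ for all $j$. With Lemma \ref{ker}, this gives
\begin{equation}\label{prop}
\Res(M_L\Gamma\phi_j)=0\quad(j>g),\qquad(M_L+\mu\alpha)\cV\subset R\otimes\A .
\end{equation}

Let $\psi:\A\to\Lambda$ be a homomorphism of $\OO$-algebras. By an \emph{$L$-pair} we mean a derivation $\theta:\A\to\Lambda$ along $\psi$ that extends $\ell$, together with a series $M\in\Lambda[[z]]$ with $M(p_0)=0$, such that
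\begin{align}
\theta\alpha&=\partial_zM+[M,\alpha],\label{lax}\\
\theta s-Ms+\mu\nabla_zs&\in\cV_\Lambda\qquad(s\in\cV).\label{pres}
\end{align}
Here $\theta$ acts on Laurent coefficients, and $\psi$ is suppressed.

\begin{lemma}\label{uniq}
For each $L$ and $\psi$ there is at most one $L$-pair.
\end{lemma}

\begin{proof}
By subtraction we may assume $L=0$. At $q\in D''$, equation \eqref{lax} gives
\begin{equation}\label{gam}
\theta\Gamma=M\Gamma-\Gamma M(q),
\end{equation}
since both sides solve the same linear differential equation and vanish at $z=0$. Applying $\theta$ to (T2) gives $\Res(Mt_j\eta)=0$ for $j>g$. The same holds for $j\le g$, because $M$ is regular. As $\theta$ is $\OO$-linear, \eqref{pres} gives $M\cV_\Lambda\subset R\otimes\Lambda$. Write $M=I'kJ+G_0$ by Lemma \ref{ker}. Then $I'_j=-\Res(Mt_j\eta)=0$. So $M$ is constant by (R2), and hence zero.

It follows that $\theta\alpha=0$ and $\theta t_j=0$. Then \eqref{pres} for $s_f$ says that $\sum t_j\,\theta c_j(f)\in\cV_\Lambda$, so $\theta c_j(f)=0$ by (T3). Thus $\theta$ kills a generating set of $\A$.
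\end{proof}

\begin{lemma}\label{exist}
There is a derivation $\delta$ of $\A$ such that $(\delta,M_L)$ is an $L$-pair for $\psi=\mathrm{id}$.
\end{lemma}

\begin{proof}
Let $W=\A[\eps]$ with $\eps^2=0$, and let $c\in\OO$ act on $W$ as $c+\eps\ell(c)$. A function $f\in R$ then acts on $W((z))$ as $f+\eps Lf-\eps\mu\,\partial_zf$. Hence, inside $W((z))$,
$$R\otimes W=(1-\eps\mu\partial_z)\big((R\otimes\A)[\eps]\big).$$
Put
$$\Xi=(1+\eps M_L)(1-\eps\mu\nabla_z)=(1-\eps\mu\partial_z)\big(1+\eps(M_L+\mu\alpha)\big),$$
and define
$$\cV'=\Xi(\cV[\eps]),\qquad\nabla'_z=(1+\eps M_L)\nabla_z(1-\eps M_L)=\partial_z-\alpha-\eps(\partial_zM_L+[M_L,\alpha]).$$
By \eqref{prop}, $\cV'\subset R\otimes W$. The conjugation $\Xi^{-1}(\cdot)\Xi$ carries the action of $f$ on $W((z))$ to $f+\eps Lf$. It carries $\nabla'_\partial$ to $\nabla_\partial+\eps\nabla_{[L,\partial]}$. Both of these operators preserve $\cV[\eps]$, because $[L,\partial]\in R\partial$. So we have a system on $W$.

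It satisfies (T1), since $M_L$ commutes with the scalar $m/z$. Its frame at $q\in D''$ is $\Gamma+\eps(M_L\Gamma-\Gamma M_L(q))$. The $\phi_j$ have rational coefficients, so \eqref{prop} gives (T2). Condition (T3) says that a map $\cV'\oplus W^d\to R\otimes W$ of free $\K[\eps]$-modules is bijective, and this holds because it holds modulo $\eps$.

By Proposition \ref{mod}, $W$ is an $\A$-module. Right multiplications and reduction modulo $\eps$ are morphisms of systems. So the action is left multiplication through a homomorphism $b\mapsto b+\eps\,\delta b$, where $\delta$ is a derivation extending $\ell$. This homomorphism carries $\nabla_z$ to $\nabla_z'$ and $\cV$ into $\cV'$. These two statements are \eqref{lax} and \eqref{pres}.
\end{proof}

The values of $\delta$ on generators are finite expressions. They are given by \eqref{lax} and \eqref{gam}, and by the formula obtained on applying $\ev$ to \eqref{pres}:
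\begin{equation}\label{dc}
\delta c(f)=\ev\Big(Lf-\sum_j(\delta t_j+\mu\,\partial_zt_j)\,c_j(f)-(M_L+\mu\alpha)s_f\Big).
\end{equation}

\begin{theorem}[\bf The finite connection]\label{fin}
The pair $(\delta_\ell,M_L)$ depends only on $\ell$, and does so $\OO$-linearly. The operators $\delta_\ell$ on $\A$ and
$$\nabla_L=\delta_\ell-M_L+\mu\nabla_z$$
on $\cV$ are flat connections. The latter extends $\nabla$, and is logarithmic along $D$ for the lattice $\A[[z]]$.
\end{theorem}

\begin{proof}
The conditions on an $L$-pair are linear, and $(0,0)$ is an $L$-pair when $L\in R\partial$. So the first statement follows from Lemma \ref{uniq}. Equation \eqref{lax} says that $\delta_\ell-M_L$ commutes with $\nabla_z$, and \eqref{pres} says that $\nabla_L$ preserves $\cV$. Hence $[\nabla_L,\nabla_{L'}]$ comes from an $[L,L']$-pair, whose derivation is $[\delta_\ell,\delta_{\ell'}]$. Uniqueness gives flatness. Finally, $z\nabla_z$ and $\nabla_L-\mu\nabla_z$ preserve $\A[[z]]$.
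\end{proof}

\section{De Rham Structures on Completed Group Algebras}\label{comp}

Let $C\to B$ carry disjoint sections $D'$ and $p_0$ in its smooth locus. We use the following hypotheses on $V$. It is a vector bundle on $C$ with a relative connection $V\to V\otimes\omega(D')$ defined over $\K$. Its residues on the normalization of each fiber are nilpotent. Over $B^\circ$, the relative connection comes from a flat $\K$-connection with logarithmic poles along $D'$. The algebras $\C\pi_b/\cI_b^j$ then form a local system $\mathbb P_j$ on $B^\circ(\C)$.

Fix a closed point of $B$, possibly outside $B^\circ$. On an \'etale neighborhood choose $D$ as in Section \ref{fam}, with $D''=D-D'$ containing $p_0$ and meeting every component of every fiber. By Proposition \ref{chart}, after shrinking, $V(-mD'')$ is admissible for some type $\Phi$. Let $W$ be the resulting module over $\A=\A_\Phi$, and let $\fa$ be the kernel of $\psi:\A\to\End W$.

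\begin{theorem}[\bf The $\K$-de Rham structure on $\mathbb P_j$]\label{main}
The ideal $\fa$ is stable under every $\delta_\ell$, and each $\A/\fa^j$ is a finite $\OO$-module. Over $B^\circ(\C)$, monodromy gives an isomorphism of bundles of algebras with connection
$$\mathbb P_j\otimes\OO^{\mathrm{an}}\approx(\A/\fa^j,\delta)^{\mathrm{an}} .$$
The resulting $\K$-structure does not depend on the choices, so it descends to the original $B^\circ$.
\end{theorem}

\begin{proof}
\emph{Stability.} Over $B^\circ$, write the flat connection of $V(-mD'')$ in the frame $\jmath$ as $\nabla^W_\ell-M+\mu\nabla_z$. Here $M$ is regular, and the connection $\nabla^W$ on $W$ is chosen so that $M(p_0)=0$. Put $\theta(b)=[\nabla^W_\ell,\psi(b)]$. Flatness gives \eqref{lax}, and the stability of $\cV_W$ gives \eqref{pres}. By Lemma \ref{uniq}, $\theta=\psi\delta_\ell$. So $\psi\delta_\ell$ kills $\fa$ over $B^\circ$. It does so everywhere, because $\End W$ is torsion free.

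\emph{Finiteness.} The algebra $\A/\fa$ is finite over $\OO$, hence finitely presented. So $\fa$ is a finitely generated two-sided ideal, and each $\fa^j/\fa^{j+1}$ is finite over $\OO$.

\emph{The fibers.} Over $B^\circ$, $\A/\fa$ is a subconnection of $\End W$, hence a subbundle. So the image $\fa_b$ of $\fa$ in $\A_b$ is the annihilator of $W_b$. A finite dimensional module is killed by $\fa_b^j$ exactly when it has a filtration of length $j$ whose quotients are subquotients of sums of copies of $W_b$. The same description applies to $\C\pi_b$ and $\cI_b^j$. Proposition \ref{equiv}, Lemma \ref{ext} and Deligne's theorem identify these two categories, and the identification preserves underlying vector spaces. Hence $\C\pi_b/\cI_b^j\cong\A_b/\fa_b^j$. A loop is sent to its monodromy on the connection attached to the regular module.

\emph{The connections.} Over $B^\circ$ the module $\A/\fa^j$ carries a connection, so it is projective. Let $V_j$ be the bundle attached to it, twisted back by $mD''$. Theorem \ref{fin} gives a flat connection on $V_j$ over the total space. Its restriction to $p_0$ is $\delta$, since $M_L(p_0)=0$. So the monodromy along a locally constant family of loops is a $\delta$-flat section. This proves that the isomorphism is horizontal.

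\emph{Independence.} Take a second set of choices over the same base, with algebra $\A'$. By Lemma \ref{ext}, the corresponding twist of $V_j$ is admissible for it. Proposition \ref{equiv} then gives an action of $\A'$ on $\A/\fa^j$ that commutes with right multiplication. This is a homomorphism $\A'\to\A/\fa^j$, defined over $\K$ and compatible with the two monodromy isomorphisms.
\end{proof}

Together with Section \ref{fam}, this proves Theorem B. For the Corollary, recall that representations of the relative completion are the iterated extensions of representations of the reductive monodromy group. Its coordinate ring is therefore the union of the duals of the $\mathbb P_j$, as $V$ is replaced by finite sums of tensor powers of $V\oplus V^\vee$. The last step of the proof, applied to the bundles $V_j$ and to their tensor products and duals, shows that the transition maps and the Hopf structure are defined over $\K$.

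\section{Finite Connection Formula over $\Mbar_{1,2}$}

Take the Weierstrass family over an affine open subset of $(u,v)\ne(0,0)$. Let $D$ be the identity section, $\eta=dx/y=dz$, and $\Phi$ the empty type. The function $k$ of \eqref{nab}, with $\X=x(a)$ and $\Y=y(a)$, satisfies \eqref{cauchy} by the residue theorem. We have
$$\{x\}=\tfrac12(y+\Y),\qquad\{y\}=2(x^2+x\X+\X^2)-\tfrac u2 .$$
Here $d=1$, $J=1$ and $P_1=Z$. With $\Qs=I$ and $\Zs=Z$, the relations of $\A_\Phi$ become \eqref{rel}. Also $\alpha=\Qs k+\Zs$, and $\cV$ is generated by $x-\X$ and $y-\Y$.

Let $L$ be the derivation of $R$ given by the values $\delta u,\delta v,\delta x,\delta y$ of the Introduction; substitution shows that they respect the cubic equation. From $x=z^{-2}+O(z^2)$ and $Lx=2x^2-u/3$ we obtain
$$\mu=-z^{-1}+O(z^3),\qquad k=-z^{-1}-\X z+\tfrac12\Y z^2+O(z^3),$$
$$\mu\alpha=\Qs z^{-2}-\Zs z^{-1}+\Qs\X-\tfrac12\Qs\Y z+O(z^2).$$
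So \eqref{IL} and \eqref{ML} give
$$I_L=\Zs,\qquad M_L+\mu\alpha=\Qs(x+\X)+\Zs k,\qquad M_L=(\tfrac12\Qs\Y-\Zs\X)z+O(z^2).$$
Thus $\nabla_L=\nabla_2$. The coefficients of $z^{-1}$ and $z^0$ in \eqref{lax} are the formulas for $\delta\Qs$ and $\delta\Zs$ in \eqref{del}. Formula \eqref{dc} reads
$$\delta f(\X,\Y)=(Lf)(\X,\Y)-\xi_\Zs(f)+[\X\Qs+\Qs\X,f(\X,\Y)],$$
which gives $\delta\X$ and $\delta\Y$. Since $[\partial,L]=x\partial$, flatness is the identity $[\nabla_1,\nabla_2]=x\nabla_1$.

Give $x,y,u,v$ the weights $2,3,4,6$, and $\X,\Y,\Zs,\Qs$ the weights $2,3,1,0$. The relations are homogeneous, and $\nabla_i$ has weight $i$. So everything descends through the $\mathbb G_m$-action to $\Mbar_{1,2}$. In the coordinates $(x,y,u)$, the determinant of the Euler field, $\partial$ and $L$ is $-\frac23\Delta$, where $\Delta=u^3-27v^2$. All three fields are tangent to $\Delta=0$, so they form a basis of the logarithmic vector fields. Hence the connection is logarithmic along the nodal cubic, and Theorem \ref{fin} covers the identity section. This proves Theorem A(1). Part (3) is Proposition \ref{sub}.

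\section{Comparison with the Universal Elliptic KZB Connection}

We recall what we need from \cite{luo}. Off the identity section, $\Pbar_\DR$ is trivial, with fiber the completed free Lie algebra on $\Ss,\T$. It is extended across that section by the gauge transformation $g_{\mathrm{reg}}=\exp(-2x^2\T/y)$. Its connection is flat and acts by derivations. On each curve it is $d+\ad\nu$, where
\begin{equation}\label{nu}
\nu=\Big(-x\T+\frac{\ts\,\sigma(z+\ts)}{\sigma(z)\sigma(\ts)}\,e^{-\ts\zeta(z)}\cdot\Ss\Big)dz,\qquad\ts=\ad_\T .
\end{equation}
This is the form $\nu_1^{\mathrm{alg}}$ of \cite{luo}, with its exponential series summed using the Weierstrass functions $\sigma$ and $\zeta$.

Let $\OO=\Q[e,u,(12e^2-u)^{-1}]$ and $v=4e^3-ue$. Choosing a simple root $e$ of the cubic in this way is a surjective \'etale cover of $(u,v)\ne(0,0)$. Let $p_e=(e,0)$ and $\fa=(\X-e,\Y,\Zs,\Qs-1)$. Since $\delta e=2e^2-u/3$, the ideal $\fa$ is stable under $\delta$. Hats denote $\fa$-adic completion.

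Define the formal point $a=p_e+\T$ by $f(a)=(\exp(\T\partial)f)(p_e)$. Write $a_1$ and $a_2$ for $a$ with $\T$ acting by left and by right multiplication. Then
$$\kappa=\ts\,k(a_1,a_2)=\{y\}(a_1,a_2)\,\frac{\ts}{y(a_1)-y(a_2)}$$
is a power series over $\OO$ with constant term $1$.

\begin{theorem}[\bf The KZB connection as a completion]
The assignment
$$\X=x(a),\qquad\Y=y(a),\qquad\Qs=1+[\T,\Ss],\qquad\Zs=-\kappa\cdot\Ss+\int_0^\T x(a)\,d\T$$
is an isomorphism $\hat\A\cong\OO\lla\Ss,\T\rra$. The gauge transformation $\Psi=\exp\big(-\int_0^\T k\,d\T\big)$ identifies the bundle of $\hat\A$-linear endomorphisms of $\hat\cV$, with its connection, with the completed enveloping algebra of the pullback of $\Pbar_\DR$.
\end{theorem}

\begin{proof}
We have $[\Zs,f(a)]=(f(a_1)-f(a_2))\kappa\cdot\Ss=\xi_{\Qs-1}(f)$ and $\xi_1(f)=\partial f$, so \eqref{rel} holds. Since $12e^2-u$ is invertible, \eqref{rel} shows that $\X-e$ and $\Qs-1$ lie in $\fa^2$. Hence $\Y$ and $\Zs$ generate $\hat\A$ topologically. Their images have linear terms $(6e^2-u/2)\T$ and $e\T-\Ss$, so they are free topological generators of $\OO\lla\Ss,\T\rra$. This proves the first statement.

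The series $\Psi$ is invertible away from $p_e$ and the identity. In the additive formal coordinate $z'$ at $p_e$, it is $(z'-\T)/z'$ times a unit. So $\Psi$ identifies $\hat\cV$ with $\OO_C(-p_e)\hat\otimes\hat\A$ off the identity section. At the identity, both $\Psi$ and $g_{\mathrm{reg}}$ are $\exp(\T/z)$ times a unit. Hence the two extensions across that section agree.

On a smooth complex fiber, $k=\zeta(z-a)-\zeta(z)+\zeta(a)$. Therefore
$$\Psi=\frac{\sigma(a-z)\sigma(p_e)}{\sigma(a)\sigma(p_e-z)}\,e^{\T\zeta(z)},\qquad\partial\log\Psi=k-k(z,p_e)+\int_0^\T x(a)\,d\T-x\T .$$
Comparing divisors and the residue at $z=0$ gives
$$k(z,a_2)-k(a_1,a_2)=-\frac{\sigma(a_2)\,\sigma(z-a_1)\,\sigma(z+\ts)}{\sigma(a_1)\,\sigma(\ts)\,\sigma(z-a_2)\,\sigma(z)} .$$
We also have $\Qs k+\Zs=k+\int_0^\T x(a)\,d\T+\ts\,(k(z,a_2)-k(a_1,a_2))\cdot\Ss$. Combining these three formulas with \eqref{nu}, we get
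$$\Psi^{-1}\nabla_1\Psi=\partial-k(z,p_e)+\nu/dz .$$
The scalar term acts trivially on endomorphisms. So the two flat connections agree along the smooth fibers.

Both connections act by continuous derivations that preserve the augmentation ideal. Their difference along a vector field of the base is thus a derivation $\theta$ that is flat along the fibers. Hence $\theta$ commutes with conjugation by each monodromy element $\gamma\in\C\lla\Ss,\T\rra$, which means that $\gamma^{-1}\theta(\gamma)$ is central. The center is $\C$, and this element has no constant term, so it is zero. The elements $\gamma$ generate a dense subalgebra, because the period matrix of $dx/y$ and $x\,dx/y$ is invertible. So $\theta=0$.
\end{proof}

This proves Theorem A(2). In the frames $\Psi$ and $\Psi g_{\mathrm{reg}}^{-1}$, the universal elliptic KZB connection is thus the power series expansion of \eqref{nab}. Its rationality and its regular singularities follow from Theorem A(1) by \'etale descent.

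\begin{thebibliography}{99}
\bibitem{ak} L. \'Alvarez-C\'onsul, A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).
\bibitem{bzf} D. Ben-Zvi, E. Frenkel, \emph{Geometric realization of the Segal--Sugawara construction}, in Topology, Geometry and Quantum Field Theory, Cambridge Univ. Press, 2004.
\bibitem{bc} Yu. Berest, O. Chalykh, \emph{Ideals of rings of differential operators on algebraic curves}, J. Pure Appl. Algebra 216 (2012).
\bibitem{bnr} M. Bertola, C. Norton, G. Ruzza, \emph{Higgs fields, non-abelian Cauchy kernels and the Goldman symplectic structure}, arXiv:2102.09520.
\bibitem{bl} V. Buchstaber, D. Leykin, \emph{Solution of the problem of differentiation of Abelian functions over parameters for families of $(n,s)$-curves}, Funct. Anal. Appl. 42 (2008).
\bibitem{cee} D. Calaque, B. Enriquez, P. Etingof, \emph{Universal KZB equations I: the elliptic case}, arXiv:math/0702670.
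\bibitem{cdps} B. Chiarellotto, V. Di Proietto, A. Shiho, \emph{Comparison of relatively unipotent log de Rham fundamental groups}, arXiv:1903.03361.
\bibitem{cb} W. Crawley-Boevey, \emph{Preprojective algebras, differential operators and a Conze embedding for deformations of Kleinian singularities}, Comment. Math. Helv. 74 (1999).
\bibitem{deligne} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, 1970.
\bibitem{desz} E. D'Hoker, B. Enriquez, O. Schlotterer, F. Zerbini, \emph{Flat connections on moduli spaces I: Local $(1,0)$-extension of the DHS connection}, arXiv:2608.29169.
\bibitem{dp} B. Dyer, A. Polishchuk, \emph{NC-smooth algebroid thickenings for families of vector bundles and quiver representations}, arXiv:1710.00243.
\bibitem{enr} B. Enriquez, \emph{Flat connections on configuration spaces and braid groups of surfaces}, Adv. Math. 252 (2014).
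\bibitem{fm} T. Fonseca, N. Matthes, \emph{Elliptic KZB connections via universal vector extensions}, arXiv:2301.12560.
\bibitem{hain} R. Hain, \emph{The Hodge de Rham theory of relative Malcev completion}, arXiv:alg-geom/9607019.
\bibitem{kri} I. Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. 2 (2002), 717--752.
\bibitem{lazda} C. Lazda, \emph{Relative fundamental groups and rational points}, arXiv:1303.6484.
\bibitem{lr} A. Levin, G. Racinet, \emph{Towards multiple elliptic polylogarithms}, arXiv:math/0703237.
\bibitem{luo} M. Luo, \emph{The elliptic KZB connection and algebraic de Rham theory for unipotent fundamental groups of elliptic curves}, arXiv:1710.07691.
\bibitem{luo2} M. Luo, \emph{Algebraic de Rham theory for the relative completion of $\mathrm{SL}_2(\mathbb Z)$}, arXiv:1804.06977.
\bibitem{simpson} C. Simpson, \emph{Algebraic aspects of higher nonabelian Hodge theory}, arXiv:math/9902067.
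\bibitem{takasaki} K. Takasaki, \emph{Elliptic Calogero--Moser systems and isomonodromic deformations}, arXiv:math/9905101.
\end{thebibliography}

\end{document}
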